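# Computational lower bounds and sharp oracle inequalities for 1-bit matrix completion with low-rank scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1-bit matrix completion, the binary entries of an $n\times n$ matrix are predicted from $N$ noisy entries drawn uniformly at random. When the Bayes classifier is the sign of a matrix of rank $r$ and the margin condition holds, an excess risk of order $rn\log(n)/N$ is statistically achievable. We prove that no polynomial-time procedure comes close to this rate if Learning with Errors is hard. To reach an excess risk $n^{-\delta}$, such a procedure needs of order $n^2\log n$ observations, as many as a majority vote on each entry. This holds for every $\delta\in(0,1)$, for ranks that are an arbitrarily small power of $n$, and for noise that is arbitrarily weak and arbitrarily close to homogeneous.

Under exponential hardness assumptions, we also locate the best rate available in polynomial time from $n^{2-\nu}$ observations: 1) under the margin condition, its exponent lies between the orders $1/r$ and $(\log\log n)/\sqrt r$; 2) with no assumption on the labels, it lies between the orders $1/r$ and $(\log r)/r$, already for fixed $r$. The exponent $1/r$ is attained by the hinge loss with nuclear norm regularization.

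## 1 Introduction

Binary preferences are commonly predicted by the sign of a low-rank matrix of scores. The statistical justification goes back to [22]. There are only $\exp(O(rn\log n))$ sign patterns of $n\times n$ matrices of rank $r$, so minimizing the empirical $0/1$ risk over them requires about $rn\log n$ observations. No efficient way to perform this minimization is known. In practice, the $0/1$ loss is replaced by a convex Lipschitz loss and the rank by a norm.

One would like to know whether anything is lost in this replacement. For the logistic loss, the estimation bounds of [1, 5, 10] assume bounded scores, and their constants deteriorate with the bound. For the classification risk, Alquier, Cottet and Lecué [1], following [9], proved that the hinge loss with nuclear norm regularization achieves the fast rate
$$\operatorname{rank}(\overline M)\,\frac{n\log n}{N}$$
under the margin condition. Here $\overline M$ is the $\pm1$ matrix of the Bayes classifier.

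The rank of $\overline M$ can be very different from the rank of the scores. A $\pm1$ matrix of rank $r$ has at most $2^r$ distinct rows, whereas the sign of the rank two matrix $(p-q+1/2)_{p,q}$ has full rank. Signs of low-rank matrices are tested in the simulations of [1, 9], but the fast rate does not cover them. Related models are studied in [16] with nonconvex methods.

The present paper asks whether some efficient procedure, convex or not, achieves a comparable rate in terms of the rank of the scores. Under standard hardness assumptions on lattice problems, the answer is negative. The lower bounds hold for the uniform design and put no restriction on the form of the output.

**Mathematical background and notations.** We observe $N$ i.i.d. pairs $(X_i,Y_i)$ with law $P$. The mask $X$ is uniform on the canonical basis $(E_{p,q})$ of $\mathbb R^{n\times n}$ and $Y\in\{-1,1\}$. The set of all such laws is $\mathcal P$. Let
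$$\mathcal S_r=\{\operatorname{sign}(M):\ \operatorname{rank}(M)\le r,\ M\text{ has no zero entry}\}.$$
The risk and the excess risk of $f\in\{-1,1\}^{n\times n}$ are
$$R(f)=\mathbb P(Y\ne\langle X,f\rangle),\qquad \mathcal E_r(f)=R(f)-\min_{S\in\mathcal S_r}R(S).$$

Throughout, $I=[\eta_0,\eta_1]$ is a fixed interval with $0\le\eta_0<\eta_1<1/2$.

**Definition 1.1 (Margin class).** A law $P\in\mathcal P$ belongs to $\mathcal P(r,I)$ if there is $S\in\mathcal S_r$ such that
$$\eta_{pq}:=\mathbb P(Y\neq S_{pq}\mid X=E_{p,q})\in I\quad\text{for all }(p,q).$$

For $\eta_0=0$, this is the margin (or Massart) condition [19]. A shorter interval gives a smaller class, hence a stronger lower bound. On $\mathcal P(r,I)$, the matrix $S$ is the Bayes classifier and
$$\mathcal E_r(f)=\frac1{n^2}\sum_{p,q}(1-2\eta_{pq})\mathbf 1\{f_{pq}\ne S_{pq}\}.\tag{1}$$

A *procedure of size $T$* is a randomized Boolean circuit with at most $T$ gates that maps the sample to a sign matrix $\hat f$. It may depend on $n,N,r$ and $I$. Every randomized polynomial-time algorithm yields procedures of size $n^A$ for some constant $A$.

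We write $\|\cdot\|_{S_1}$ and $\|\cdot\|_{S_\infty}$ for the nuclear and operator norms, $\mathbb T=\mathbb R/\mathbb Z$, and $\|t\|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. The symbol $\mathbf C$ stands for a positive constant whose value may vary.

**Proof of concept.** The following consequence of our results determines the sample complexity of efficient procedures up to a constant. The hardness assumptions are stated in Section 2.2.

**Theorem 1.1.** *Fix $\delta,\gamma\in(0,1)$ and let $r=\lfloor n^\gamma\rfloor$. Say that $\hat f$ succeeds if $\mathbb E\,\mathcal E_r(\hat f)\le n^{-\delta}$ for all $P\in\mathcal P(r,I)$. There are $\alpha,\mathbf C>0$ such that, for every $A\geq 1$ and all large enough $n$:*

1. *Empirical risk minimization over $\mathcal S_r$ succeeds if $N\ge\mathbf C\,r\,n^{1+\delta}\log n$.*
2. *The entrywise majority vote succeeds if $N\ge\mathbf C\,n^2\log n$.*
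3. *If Learning with Errors is hard (Assumption 2.1), no procedure of size $n^A$ succeeds with $N\le\alpha\,n^2\log n$.*

*If Learning with Errors is exponentially hard (Assumption 2.2), the same statements hold for $r=\lfloor\log^2n\rfloor$, with $\alpha$ depending also on $A$.*

The first two items are classical and the third is new. It shows that, in the worst case, low rank saves an efficient procedure only a constant factor over a method that ignores it. In particular, no efficient procedure has a guarantee of the form $(r\log n)^{\mathbf C}(n/N)^{c}$ on $\mathcal P(r,I)$, however small $c>0$ is: take $N=n^2$ and $\gamma,\delta$ small. So the rank of $\overline M$ in [1] cannot be replaced by any polynomial in the rank of the scores, whatever loss and penalty are used. This remains true if all labels are flipped with probabilities between $0.1$ and $0.1001$.

Section 2 states the two main lower bounds, and Section 3 compares them with upper bounds. Section 4 reviews earlier hardness results, and Section 5 discusses what is left open. The proofs occupy Sections 6 to 8.

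## 2 Theoretical Results

### 2.1 The strategy

Both lower bounds follow the same four steps.

1. Build a random matrix $Z$ with one lattice secret per column, which efficient procedures cannot distinguish from a matrix with i.i.d. entries.
2. Pack the $d$ coordinates of a secret into $h$ numbers, so that $Z$ is tied to a sign matrix $S$ whose scores have a rank depending only on $h$.
3. Generate from $Z$ a sample that follows a law in the required class.
4. Compare the output of the procedure with the entries of $Z$ that were never sampled. A good procedure is correlated with them, which is impossible when they are i.i.d.

Under the margin condition, two further difficulties arise. First, the noise must be controlled at *every* entry, while lattice samples are periodic functions of an inner product and so resemble a low-rank pattern only locally. We give each entry its own hidden prime periods. The only value of the inner product that all periods recognize is zero.

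Second, entries are sampled repeatedly, and repetitions could reveal the hidden periods. We remove this leak exactly, by matching moments. This step is what carries the bound up to $N\asymp n^2\log n$.

### 2.2 The hardness assumptions

The *advantage* of a circuit in a testing problem is the difference between its acceptance probabilities under the two hypotheses. The number of samples it reads, and their precision, are limited only by its size.

Fix a constant $c_0$. For every large $d$, let $\sigma\ge1$ and $Q$ be integers with
$$32d^2\sigma\le Q\le d^{c_0},$$
and let $\chi$ be a law on $\{-\sigma,\dots,\sigma\}$. In *Learning with Errors* (LWE), a secret $s\sim\chi^{\otimes d}$ is drawn once. One must distinguish independent samples
$$(a,\ \langle a,s\rangle+e \bmod Q),\qquad a\text{ uniform on }\mathbb Z_Q^d,\quad e\sim\chi,$$
from uniform samples on $\mathbb Z_Q^d\times\mathbb Z_Q$.

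**Assumption 2.1 (LWE).** For every $A$ and all large enough $d$, no circuit of size $d^A$ has advantage at least $d^{-A}$.

**Assumption 2.2 (Exponential LWE).** There is $c>0$ such that, for all large enough $d$, no circuit of size $2^{cd}$ has advantage at least $2^{-cd}$.

One admissible family $(Q,\chi)$ is enough. The usual choice is a prime $Q\asymp d^4$ and a discrete Gaussian of width of order $\sqrt d$, truncated at $\sigma\asymp d$. For this choice, LWE is at least as hard as approximating worst-case lattice problems within polynomial factors. The reduction is quantum in [21] and classical in [3], and short secrets are treated in [2]. The best known algorithms take time $2^{\Theta(d)}$.

In *continuous LWE* [4], the secret $s$ is uniform on the sphere of radius $\rho\sqrt d$ in $\mathbb R^d$. One must distinguish samples
$$(x,\ \langle x,s\rangle+e\bmod 1),\qquad x\sim\mathcal N(0,I_d),\quad e\sim\mathcal N(0,\beta^2),$$
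from samples whose second component is uniform on $\mathbb T$ and independent of $x$.

**Assumption 2.3 (Exponential continuous LWE).** There are constants $\rho,\beta,c>0$ such that, for all large enough $d$, no circuit of size $2^{cd}$ has advantage at least $2^{-cd}$.

This assumption is supported by the dimension-preserving quantum reduction from worst-case lattice problems in [4]. Our proofs use only the three assumptions as stated.

### 2.3 Theorem in the margin setting

The first result is an unconditional reduction. The integer $h$ governs the rank, and $K$ bounds the number of times an entry is observed.

**Theorem 2.1.** *There are constants $C_0,d_0$ depending only on $I$ and $c_0$, and an absolute constant $C_1$, for which the following holds. Let $d,h,K$ be positive integers with $d\ge\max(d_0,\log n,h)$, such that*
$$\Big(\frac{eN}{Kn^2}\Big)^K\le n^{-4}\qquad\text{and}\qquad \varepsilon_0:=\exp\Big(-C_0\Big\lceil\frac dh\Big\rceil(K+\log d)\Big)\ge\frac1n.\tag{2}$$
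*Let $r\ge(h+1)(h+2)/2$. If a procedure of size $T$ satisfies $\mathbb E\,\mathcal E_r(\hat f)\le\varepsilon_0$ for all $P\in\mathcal P(r,I)$, then a circuit of size $T+n^{C_1}$ has advantage at least $n^{-2}$ against LWE in dimension $d$.*

### 2.4 Theorem in the agnostic setting

When nothing is assumed on $Y$, the quantity $\mathcal E_r(\hat f)$ is the remainder of a sharp oracle inequality over $\mathcal S_r$. In this setting the lower bound applies to ranks that do not grow with $n$.

**Theorem 2.2.** *Under Assumption 2.3, there is a constant $\mathbf C$ for which the following holds. For every $A\ge1$, all large enough $n$, all $r\ge3$ and all $1\le N\le n^2$, every procedure of size $n^A$ satisfies*
$$\sup_{P\in\mathcal P}\mathbb E\,\mathcal E_r(\hat f)\ \ge\ (\log n)^{-5}\,n^{-\mathbf CA(\log r)/r}-\frac N{n^2}.$$

**Remark 2.1.** Let $N\le n^{2-\nu}$ for a fixed $\nu>0$. By Theorem 2.2, achieving a rate $n^{-\delta}$ with $\delta$ independent of the rank requires time $n^{\Omega(r/\log r)}$.

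## 3 Application to the rates of 1-bit matrix completion

### 3.1 Two benchmarks

We first record what can be done without a computational constraint, and what can be done without using the rank. Both bounds are standard (cf. [19, 22]).

**Proposition 3.1.** *An empirical risk minimizer over $\mathcal S_r$ satisfies*
$$\mathbb E\,\mathcal E_r(\hat f)\le\frac{\mathbf C\,rn\log n}{(1-2\eta_1)N}\ \text{ on }\mathcal P(r,I),\qquad \mathbb E\,\mathcal E_r(\hat f)\le\mathbf C\sqrt{\frac{rn\log n}{N}}\ \text{ on }\mathcal P.$$
*The entrywise majority vote satisfies $\mathbb E\,\mathcal E_r(\hat f)\le\exp\big(-(1-2\eta_1)^2N/(4n^2)\big)$ on $\mathcal P(r,I)$.*

### 3.2 Hinge loss and $S_1$-regularization

Consider the estimator of [1]. Let $\widehat M$ minimize, up to an error $1/(2n)$, the convex function
$$\frac1N\sum_{i=1}^N(1-Y_i\langle X_i,M\rangle)_++\lambda\|M\|_{S_1},\qquad\lambda=4\sqrt{\frac{\log(2n)}{nN}},$$
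over matrices with entries in $[-1,1]$. Put $\hat f_{pq}=\operatorname{sign}(\widehat M_{pq}-U)$, where $U$ is uniform on $[-1,1]$. This procedure runs in polynomial time and does not use $r$.

**Theorem 3.1.** *For every $P\in\mathcal P$ and every $r\ge1$,*
$$\mathbb E\,R(\hat f)\le\min_{S\in\mathcal S_r}R(S)+18\Big(\frac{n\log(2n)}N\Big)^{1/(r+2)}+\frac1n.$$

This rate suffers from a curse of dimensionality, like the known rates for latent space models [6]. Proposition 3.1 shows that the curse is not statistical here. Theorem 2.2 shows that it is not a defect of the convex relaxation either: no polynomial-time procedure improves the exponent by more than a factor of order $\log r$.

### 3.3 Rates under the margin condition

The margin condition does not remove the curse.

**Theorem 3.2.** *Suppose that Assumption 2.2 holds, and let $A\ge1$ and $\nu\in(0,1)$. There is a constant $\mathbf C$ for which the following holds for all large enough $n$. If $N\le n^{2-\nu}$ and $(\mathbf C\log\log n)^2\le r\le\log^2n$, then every procedure of size $n^A$ satisfies*
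$$\sup_{P\in\mathcal P(r,I)}\mathbb E\,\mathcal E_r(\hat f)\ge n^{-\mathbf C(\log\log n)/\sqrt r}.$$

Polynomial rates are therefore lost as soon as $r\gg(\log\log n)^2$. At rank $\log^2n$, the excess risk is at least a negative power of $\log n$.

| | Empirical risk minimization | Hinge loss and $S_1$ | Limit for size $n^A$ |
|---|---|---|---|
| Margin condition | $1-\nu$ | $\dfrac{1-\nu}{r+2}$ | $\dfrac{\mathbf C\log\log n}{\sqrt r}$ |
| No assumption on $Y$ | $\dfrac{1-\nu}2$ | $\dfrac{1-\nu}{r+2}$ | $\dfrac{\mathbf C\log r}{r}$ |

*Table 1: Exponent $\delta$ of the rate $n^{-\delta}$ for $N=n^{2-\nu}$, up to logarithmic factors in the rate. The first row refers to the ranks of Theorem 3.2 and the second to large fixed ranks. The constants depend on $A$.*

## 4 A review of earlier hardness results

The hardness theorems for matrix completion in [8, 14] concern a set of revealed entries chosen by an adversary, and they require an output of low rank. They do not apply to random sampling or to unrestricted predictors.

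The closest techniques come from the study of halfspaces. Hardness under Massart noise is proved in [11] for statistical queries and in [12] under subexponential LWE. Agnostic hardness is derived from lattice problems in [13, 23]. In these works the dimension grows at least like a power of the logarithm of the running time. In [11, 12], the design is also chosen according to the secret. Here the design is uniform, entries are observed repeatedly, and the rank may be as small as $(\log\log n)^2$ or constant.

We borrow several ideas. Massart noise is produced from a mixture of periods in [11, 12]. The correlation between a periodic label and a threshold is used in [13, 23]. Packing coordinates into digits is the tradeoff between modulus and dimension of [3]. Testing an integer inner product modulo a random prime is classical fingerprinting, as in [7]. The hybrid argument over secrets is standard (cf. [20]), and so is moment matching in minimax theory (cf. [17]). Theorem 3.1 relies on the familiar approximation of a matrix of bounded VC dimension by one with few distinct rows (cf. [15, 18]).

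## 5 Discussion

The fast rate of [1] and the counting bound of [22] cannot be combined in polynomial time. The lower bounds are conditional, and they concern the worst case over the class.

Three questions remain open. First, the exponent under the margin condition is located only between $1/r$ and $(\log\log n)/\sqrt r$, and Theorem 3.2 says nothing about fixed ranks. Second, the reduction needs $\eta_0<\eta_1$. It does not cover noiseless labels, exactly homogeneous noise, or a known monotone link. Third, we do not know whether a running time such as $n^{O(r)}$ is enough to recover the statistical rate.

## 6 Proof of Theorem 2.1

### 6.1 Parameters

Let $\omega=\eta_1-\eta_0$ and set
$$D=\Big\lceil\frac dh\Big\rceil,\qquad J=\Big\lceil\frac{K\log(22/\omega)}{\log d}\Big\rceil,\qquad L=d^5Q^D,$$
$$B=2h(2L)^J,\qquad V=BQ^D,\qquad W=2d\sigma,\qquad\varepsilon=\frac1{2V+1}.$$
We have $2V\le(2L)^{J+1}$ and $\log(2L)\le(c_0D+6)\log d$. Hence $\log(e^K/\varepsilon)\le\mathbf CD(K+\log d)$, where $\mathbf C$ depends only on $I$ and $c_0$. We can therefore choose $C_0\ge\log(22/\omega)$ such that
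$$\frac{e^{-K}\varepsilon}2\ge\Big(4+\frac1{1-2\eta_1}\Big)\varepsilon_0.\tag{3}$$

By (2), $C_0K\le\log n\le d$, so $J\le d$. Also $eN/n^2\le K$ by (2), and $V\le n$ by (2) and (3). All the integers below are thus bounded by a fixed power of $n$, and $n$ is large when $d_0$ is.

Take $d_0\ge8$ large enough. By Chebyshev's estimate, $[L,2L]$ contains at least $d^4$ primes. Fix disjoint sets $\Pi_1,\dots,\Pi_J$ of $d^3$ such primes each.

### 6.2 Packing the secret

Pad $s$ with zeros to length $hD$, and pad each LWE vector $a$ with fresh uniform coordinates. Index the coordinates by $(k,w)$, with $1\le k\le h$ and $0\le w<D$. Define $v(s)\in\mathbb Z^h$ by
$$v_k(s)=\sum_{w=0}^{D-1}Q^ws_{k,w}.$$
Then $\|v(s)\|_1\le d\sigma Q^{D-1}\le Q^D$.

For $\ell\in[L,2L]$, we define a joint law $\pi_\ell$ of $(a,y)\in\mathbb Z_Q^{hD}\times\mathbb Z_\ell^h$. Independently for each $k$, draw an integer $i_k$ uniformly in $[0,\ell Q^D)$ and put
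$$m_k=\lfloor i_k/\ell\rfloor,\qquad y_k=\lfloor i_k/Q^D\rfloor.$$
Let $(a_{k,w}/Q)_w$ be the grid point in the cube attached to $m_k$ by Lemma A.1, in base $Q$. Both $a$ and $y$ are uniform, and each can be sampled efficiently given the other.

**Lemma 6.1.** *If $(a,y)\sim\pi_\ell$ and $b=\langle a,s\rangle+e$ with $|e|\le\sigma$, then*
$$\Big\|\frac bQ-\frac{\langle y,v(s)\rangle}\ell\Big\|_{\mathbb T}\le\frac{W-1}Q.$$

**Proof.** Both $m_k/Q^D$ and $y_k/\ell$ lie below $i_k/(\ell Q^D)$, at distance less than $Q^{-D}$. So they differ by less than $Q^{-D}$. By Lemma A.1,
$$\Big\|\frac{Q^wy_k}\ell-\frac{a_{k,w}}Q\Big\|_{\mathbb T}\le Q^{w-D}+\frac1{2Q}\le\frac3{2Q}.$$
Multiply by the integers $s_{k,w}$, sum, and add the error $e/Q$. The total is at most $(3d\sigma/2+\sigma)/Q\le(W-1)/Q$. ∎

### 6.3 The planted matrix

A row label is a pair $(x,\tau)$, uniform on $\{0,\dots,B-1\}^h\times\{-V,\dots,V\}$. A column label is a secret $s$. Put
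$$t=\langle x,v(s)\rangle-\tau.$$
Since $|\langle x,v(s)\rangle|\le V$, we have $|t|\le2V$ and $\mathbb P(t=0)=\varepsilon$.

Given $(x,\tau,s)$, a bit $Z$ is generated as follows. Independently for $j=1,\dots,J$:

1. Draw $\ell_j$ uniformly in $\Pi_j$ and $c_j$ uniformly in $\{1,\dots,\ell_j-1\}$.
2. Put $y_j=c_jx\bmod\ell_j$, and draw $a_j$ from $\pi_{\ell_j}$ conditionally on $y_j$.
3. Put $b_j=\langle a_j,s\rangle+e_j\bmod Q$, with $e_j\sim\chi$.

Set $Z=1$ if all the tests
$$b_j-\lfloor Qc_j\tau/\ell_j\rfloor\in\{-W,\dots,W\}\pmod Q,\qquad j=1,\dots,J,\tag{4}$$
are passed, and $Z=0$ otherwise.

**Lemma 6.2.** *If $t=0$, then $Z=1$. If $t\ne0$, then $\mathbb P(Z=1\mid x,\tau,s)\le d^{-J}\le(\omega/22)^K$.*

**Proof.** By Lemma 6.1, the left side of (4) divided by $Q$ is within $W/Q$ of $c_jt/\ell_j$ in $\mathbb T$. This gives the first claim.

Let $t\neq0$. Passing the $j$-th test forces $\|c_jt/\ell_j\|_{\mathbb T}\le2W/Q\le1/(8d)$. Since $|t|\le L^{2J+2}$, at most $2J+2\le4d$ primes of $\Pi_j$ divide $t$. So $\ell_j$ divides $t$ with probability at most $4/d^2\le1/(2d)$.

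If $\ell_j$ does not divide $t$, then $c_jt$ is uniform on the nonzero residues. At most $\ell_j/(4d)$ of them satisfy the inequality, so it holds with probability at most $1/(2d)$. Each test is thus passed with probability at most $1/d$, and the tests are independent. ∎

Draw $n$ independent row labels and $n$ independent secrets. Given these labels, generate the bits $Z_{pq}$ independently, and write $t_{pq}$ for the corresponding values of $t$. Define
$$S_{pq}=\operatorname{sign}\big(1/2-t_{pq}^2\big).$$
For fixed $p$, the score $1/2-t_{pq}^2$ is a polynomial of degree at most two in the $h$ coordinates of $v(s_q)$. The score matrix therefore has rank at most $(h+1)(h+2)/2$, so $S\in\mathcal S_r$. Moreover,
$$\mathbb P(S_{pq}=1)=\varepsilon,\qquad\text{and}\qquad S_{pq}=1\ \Longrightarrow\ Z_{pq}=1.\tag{5}$$

Let $Z^\circ$ have i.i.d. Bernoulli entries with parameter $z_0=((2W+1)/Q)^J\le1/2$.

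**Lemma 6.3.** *The matrices $Z$ and $Z^\circ$ satisfy the hypotheses of Lemma A.2 for LWE.*

**Proof.** The steps above sample $Z$ efficiently given the labels. It remains to produce a triple $(x,\tau,Z)$ from LWE samples without knowing $s$.

Draw $\tau$ and $(\ell_j,c_j)_{j\le J}$ as above, and let $\Lambda=\prod_j\ell_j\le B/(2h)$. Keeping these fixed, repeat the following until acceptance.

1. Take $J$ fresh samples $(a_j,b_j)$, and draw $y_j$ from $\pi_{\ell_j}$ conditionally on $a_j$.
2. By the Chinese remainder theorem, find the unique $x^\circ\in\{0,\dots,\Lambda-1\}^h$ with $c_jx^\circ\equiv y_j\pmod{\ell_j}$ for all $j$.
3. Draw $u$ uniformly in $\{0,\dots,\lceil B/\Lambda\rceil-1\}^h$ and put $x=x^\circ+\Lambda u$. Accept if $x\in\{0,\dots,B-1\}^h$.

Then compute $Z$ by (4).

The $y_j$ are independent and uniform, so $x^\circ$ is uniform. Each attempt is accepted with probability at least $(1-\Lambda/B)^h\ge1/2$. Stopping after $n$ attempts therefore costs at most $2^{-n}$ per row.

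Given acceptance, $x$ is uniform on its box, whatever $(\ell_j,c_j)_j$ is. Acceptance depends on the samples only through the $y_j$. Hence, given $x$ and $(\ell_j,c_j)_j$, the $a_j$ are independent with laws $\pi_{\ell_j}(\cdot\mid y_j)$, and the errors keep their law. For LWE samples with secret $s$, the triple $(x,\tau,Z)$ thus has the required law.

For uniform samples, the $b_j$ are uniform and independent of everything else. Then $Z$ is Bernoulli with parameter $z_0$ and independent of $(x,\tau)$. ∎

### 6.4 Generating the sample

Let $\mu$ be the uniform law on the $K+1$ points $\eta_0+i\omega/K$, $0\le i\le K$. Given a binary matrix $Z$, put $\theta_{pq}=1-\eta_0$ if $Z_{pq}=1$, and draw $\theta_{pq}\sim\mu$ independently otherwise. Draw $X_1,\dots,X_N$ independently and uniformly. Draw the $Y_i$ independently, with $Y_i=1$ with probability $\theta_{pq}$ when $X_i=E_{p,q}$. Run the procedure on this sample to get $\hat f$.

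**Lemma 6.4.** *If $Z$ is the planted matrix, then*
$$\frac1{n^2}\sum_{p,q}\mathbb P(\hat f_{pq}\ne S_{pq})\le\frac{\varepsilon_0}{1-2\eta_1}+\frac1{n^2}.$$

**Proof.** Condition on all row and column labels. The $\theta_{pq}$ are then independent. If $S_{pq}=1$, then $\theta_{pq}=1-\eta_0$. If $S_{pq}=-1$, then $\theta_{pq}$ has law $(1-z_{pq})\mu+z_{pq}\delta_{1-\eta_0}$, with $z_{pq}\le(\omega/22)^K$ by Lemma 6.2. By Lemma A.3, this law has the same first $K$ moments as some law $\mu_{pq}$ supported in $I$.

Consider a second experiment in which $\theta_{pq}\sim\mu_{pq}$ whenever $S_{pq}=-1$. Given $\theta$, its sample is i.i.d. from a law in $\mathcal P(r,I)$ with Bayes classifier $S$. By (1) and the hypothesis on $\hat f$, the expected proportion of errors in this experiment is at most $\varepsilon_0/(1-2\eta_1)$.

The joint law of $m$ labels observed at one entry depends only on the first $m$ moments of $\theta_{pq}$. So, given the $X_i$, the two experiments produce the same law of labels, provided no entry is drawn more than $K$ times. By (2), this proviso fails with probability at most
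$$n^2\binom NKn^{-2K}\le n^2\Big(\frac{eN}{Kn^2}\Big)^K\le n^{-2}.\qquad∎$$

### 6.5 The test

Let $\mathcal U$ be the set of entries that do not appear in the sample. Compute
$$\Gamma=\frac1{n^2}\sum_{(p,q)\in\mathcal U}\mathbf 1\{\hat f_{pq}=1\}(Z_{pq}-z_0)\in[-1,1],$$
and accept with probability $(1+\Gamma)/2$.

Suppose that the input is $Z^\circ$. Given the $X_i$, its entries in $\mathcal U$ are independent of $\hat f$. Hence $\mathbb E\Gamma=0$.

Suppose that the input is the planted matrix. By (5), at every entry,
$$\mathbf 1\{\hat f_{pq}=1\}(Z_{pq}-z_0)\ge(1-z_0)\mathbf 1\{S_{pq}=1\}-\mathbf 1\{\hat f_{pq}\ne S_{pq}\}.$$
The set $\mathcal U$ is independent of $S$. It contains a given entry with probability $(1-n^{-2})^N\ge e^{-2N/n^2}\ge e^{-K}$. Lemma 6.4, (3) and $n^{-2}\le\varepsilon_0$ give
$$\mathbb E\Gamma\ge\frac{e^{-K}\varepsilon}2-\frac{\varepsilon_0}{1-2\eta_1}-\frac1{n^2}\ge3\varepsilon_0\ge\frac3n.$$

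The test thus separates $Z$ from $Z^\circ$ with advantage at least $3/(2n)$. By Lemmas 6.3 and A.2, it yields advantage at least $3/(2n^2)-O(2^{-n/2})\ge n^{-2}$ against LWE. The procedure is called once, and all other operations cost a fixed power of $n$. ∎

## 7 Proof of Theorem 2.2

The packing of Section 6 spends $\log Q\asymp\log d$ bits on each coordinate, which is the origin of the factor $\log\log n$ in Theorem 3.2. We now spend only $O(\log h)$ bits. The rounding errors are then much larger than the period, but a random shift makes their effect exactly computable.

A row label is now a pair $(x,\varphi)$, with $x\sim\mathcal N(0,I_d)$ and $\varphi$ uniform on $[0,1)$, independent. A column label is a continuous LWE secret $s$. Given the labels, the entries $Z_{pq}\in\{-1,1\}$ are independent, with mean
$$\beta_0\cos\big(2\pi(\langle x_p,s_q\rangle+\varphi_p)\big),\qquad\beta_0=e^{-2\pi^2\beta^2}.$$
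Let $Z^\circ$ be a matrix of independent uniform signs.

From a sample $(x,z)$, one can draw $\varphi$ and then a sign with mean $\cos(2\pi(z+\varphi))$. This gives the above law when $z=\langle x,s\rangle+e$, and an independent uniform sign when $z$ is uniform. So Lemma A.2 applies to $Z$ and $Z^\circ$.

**Proposition 7.1.** *Let $1\le h\le d$, $D=\lceil d/h\rceil$ and $B=2h^3$. For a constant $C_2$ depending only on $\rho$,*
$$\mathbb E\max_{S\in\mathcal S_{h+2}}\frac{\langle Z,S\rangle}{n^2}\ \ge\ \varepsilon_1:=\frac{\beta_0\exp(-C_2d/h^2)}{8dB^D}.$$

**Proof.** We work with one entry and drop its indices. Pad $x$ and $s$ with zeros to length $hD$.

*Rounding the column.* If $|s_j|\le h$, let $\hat s_j$ be an integer nearest to $hs_j$. Otherwise let $\hat s_j=0$. Then $|\hat s_j|\le h^2$. Put $\Delta=s-\hat s/h$. Since $\Delta_j^2\le(1/4+s_j^4)/h^2$ and $\mathbb Es_j^4\le3\rho^4$,
$$\mathbb E\|\Delta\|_2^2\le(1/4+3\rho^4)\,d/h^2.\tag{6}$$
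Index the coordinates by $(k,w)$ as before, and put $v_k=\sum_wB^w\hat s_{k,w}$.

*Rounding the row.* Draw $g$ uniformly in $\mathbb T^{hD}$, independently of everything else. The same $g$ is used for the whole matrix. Applying Lemma A.1 to each block gives $u\in[0,1)^h$ and $\zeta\in[-\frac1{2B},\frac1{2B})^{hD}$ such that
$$x_{k,w}/h+g_{k,w}\equiv B^wu_k+\zeta_{k,w}\pmod1.$$
The vector $x/h+g$ is uniform on the torus and independent of $(x,\varphi,s,Z)$. Hence $\zeta$ is uniform on its cube and independent of $(x,\varphi,s,Z)$.

*The score.* With $\{\cdot\}$ denoting the fractional part, let
$$t=\langle u,v\rangle+\varphi-\{\langle g,\hat s\rangle\}.$$
Then $|t|\le dh^2B^{D-1}+1\le V:=dB^D$. Given $g$, the pair $(u,\varphi)$ depends only on the row, and $(v,\langle g,\hat s\rangle)$ only on the column. So the matrix $(t_{pq}-\tau)$ has rank at most $h+2$ for every real $\tau$. Since $\hat s$ has integer coordinates,
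$$\langle x,s\rangle+\varphi-t\equiv\langle x,\Delta\rangle+\langle\zeta,\hat s\rangle\pmod1.$$

*Correlation with a cosine.* Expand the product of cosines in $\mathbb E[Z\cos(2\pi t)]$. The term containing $2\varphi$ has mean zero. Therefore
$$\mathbb E[Z\cos(2\pi t)]=\frac{\beta_0}2\,\mathbb E\cos\big(2\pi(\langle x,\Delta\rangle+\langle\zeta,\hat s\rangle)\big)=\frac{\beta_0}2\,\mathbb E\Big[e^{-2\pi^2\|\Delta\|_2^2}\prod_j\frac{\sin(\pi\hat s_j/B)}{\pi\hat s_j/B}\Big],$$
where a factor equals $1$ if $\hat s_j=0$. We have $|\pi\hat s_j/B|\le\pi/(2h)$, and $\sin(z)/z\ge1-z^2/6\ge e^{-z^2/3}$ for $|z|\le\pi/2$. The product is thus at least $e^{-d/h^2}$. Jensen's inequality and (6) give
$$\mathbb E[Z\cos(2\pi t)]\ge\frac{\beta_0}2\exp(-C_2d/h^2).\tag{7}$$

*Correlation with a threshold.* Since $V$ is an integer and $|t|\le V$,
$$\cos(2\pi t)=1-\pi\int_{-V}^V\sin(2\pi\tau)\operatorname{sign}(t-\tau)\,d\tau.$$
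Moreover, $\mathbb EZ=0$ and $\pi\int_{-V}^V|\sin(2\pi\tau)|\,d\tau=4V$. By (7), some deterministic $\tau$ satisfies $|\mathbb E[Z\operatorname{sign}(t-\tau)]|\ge\varepsilon_1$.

This expectation is the same at every entry, and $t\ne\tau$ almost surely because of $\varphi$. One of the two matrices $\pm\operatorname{sign}(t_{pq}-\tau)\in\mathcal S_{h+2}$ proves the claim. ∎

**Proof of Theorem 2.2.** Given a sign matrix $Z$, let $P_Z\in\mathcal P$ be the law under which $Y=\langle X,Z\rangle$. Under $P_Z$, we have $R(f)=(1-\langle Z,f\rangle/n^2)/2$. Consider the test that draws a sample from $P_Z$, computes $\hat f$, and accepts with probability $1-R(\hat f)$.

Take $d=\lceil\mathbf CA\log n\rceil$. If $\mathbf C$ is large enough, the circuit built from this test by Lemma A.2 has size at most $2^{cd}$, and $2^{-cd}\le n^{-4}$. By Assumption 2.3, the test then has advantage at most $2n^{-3}$ for large $n$.

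On input $Z^\circ$, the unobserved entries are independent of $\hat f$, so $\mathbb E\langle Z^\circ,\hat f\rangle\le N$. On the planted input, it follows that
$$\mathbb E\langle Z,\hat f\rangle/n^2\le N/n^2+4n^{-3}\le2N/n^2.$$
Apply Proposition 7.1 with $h=\min(r-2,d)$, and average over $Z$:
$$\sup_{P\in\mathcal P}\mathbb E\,\mathcal E_r(\hat f)\ge\frac{\varepsilon_1}2-\frac N{n^2}.$$

If $h=d$, then $B^D=2d^3$. If $h=r-2$, then $h\ge r/3$ and $B\le r^4$, so $B^D\le2d^3\exp(12d(\log r)/r)$. In both cases,
$$\varepsilon_1\ge\mathbf C^{-1}d^{-4}\exp\big(-\mathbf Cd(\log r)/r\big).$$
This gives the theorem for $n$ large enough. ∎

## 8 Proofs of Section 3 and of Theorem 1.1

**Proof of Proposition 3.1.** By [22], $\log|\mathcal S_r|\le\mathbf Crn\log n$. The bound on $\mathcal P$ follows from Hoeffding's inequality and a union bound.

On $\mathcal P(r,I)$, the excess loss of $f\in\mathcal S_r$ has mean $\mathcal E_r(f)$. By (1), its second moment is at most $\mathcal E_r(f)/(1-2\eta_1)$. By Bernstein's inequality, its empirical mean is nonpositive with probability at most $\exp(-(1-2\eta_1)N\mathcal E_r(f)/4)$. Take a union bound and integrate.

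For the majority vote, put $\kappa=(1-2\eta_1)^2/2$. An entry observed $m$ times is misclassified with probability at most $e^{-\kappa m}$. Averaging over the binomial law of $m$ gives $(1-(1-e^{-\kappa})/n^2)^N\le\exp(-\kappa N/(2n^2))$. ∎

**Proof of Theorem 3.1.** Put $\psi=n\log(2n)/N$ and $\epsilon=4e\psi^{1/(r+2)}$. We may assume $\epsilon\le1$, since the bound is trivial otherwise. Then $\psi\le1$ and $\lambda\le4/n$.

Let $S\in\mathcal S_r$. Its rows are traces of homogeneous halfspaces of $\mathbb R^r$ on $n$ points, so they form a class of VC dimension at most $r$. By Haussler's theorem [15], a subset of such a class that is $\epsilon$-separated in normalized Hamming distance has at most $e(r+1)(2e/\epsilon)^r$ elements. This number is at most $k:=e\psi^{-r/(r+2)}$.

Replace each row by the nearest element of a maximal separated set. The resulting sign matrix $S'$ has rank at most $k$, and
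$$R(S')\le R(S)+\epsilon,\qquad\|S'\|_{S_1}\le n\sqrt k.$$

For matrices with entries in $[-1,1]$, the hinge risk is $H(M)=1-\mathbb E\,Y\langle X,M\rangle$. Its empirical version is $H(M)-\langle\Sigma,M\rangle$, where
$$\Sigma=\frac1N\sum_iY_iX_i-\mathbb E\,YX.$$
The centered summands have operator norm at most $2$, and both of their matrix variances have norm at most $1/n$. The matrix Bernstein inequality [24, Theorem 1.6] gives
$$\mathbb P(\|\Sigma\|_{S_\infty}>\lambda)\le2n\exp\Big(-\frac{N\lambda^2/2}{1/n+2\lambda/3}\Big)\le\frac1{2n}.$$

When $\|\Sigma\|_{S_\infty}\le\lambda$, the definition of $\widehat M$ yields
$$H(\widehat M)\le H(S')+\langle\Sigma,\widehat M-S'\rangle+\lambda\|S'\|_{S_1}-\lambda\|\widehat M\|_{S_1}+\frac1{2n}\le H(S')+2\lambda\|S'\|_{S_1}+\frac1{2n}.$$
Finally, $H(S')=2R(S')$ and $\mathbb E_UR(\hat f)=H(\widehat M)/2$. Hence
$$\mathbb ER(\hat f)\le R(S)+\epsilon+\lambda n\sqrt k+\frac1n= R(S)+(4e+4\sqrt e)\,\psi^{1/(r+2)}+\frac1n.\qquad∎$$

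In the next two proofs, $h(r)$ is the largest integer $h$ with $(h+1)(h+2)/2\le r$. For $r\ge3$, it satisfies $\sqrt{r/6}\le h(r)\le\sqrt{2r}$.

Under Assumption 2.2, we also put $d_A=\lceil C_A\log n\rceil$, where $C_A\ge2$ is so large that $2^{cd_A}\ge n^A+n^{C_1}+n^2$. The conclusion of Theorem 2.1 is then impossible for $d=d_A$ and $T=n^A$.

**Proof of Theorem 3.2.** Apply Theorem 2.1 with $d=d_A$, $h=h(r)$ and $K=\lceil5/\nu\rceil$. The first condition in (2) holds for large $n$. Since $r\le\log^2n$, we have $h\le d$ and $\lceil d/h\rceil\le2d\sqrt{6/r}$. Therefore $\varepsilon_0\ge n^{-\mathbf C(\log\log n)/\sqrt r}$. This is at least $1/n$ when $r\ge(\mathbf C\log\log n)^2$. ∎

**Proof of Theorem 1.1.** Items 1 and 2 follow from Proposition 3.1.

For item 3, let $\kappa>0$ be chosen below, and put
$$K=\lceil\kappa\log n\rceil,\qquad\alpha=\kappa e^{-1-4/\kappa}.$$
If $N\le\alpha n^2\log n$, then $eN/(Kn^2)\le e^{-4/\kappa}$. So the first condition in (2) holds.

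Under Assumption 2.1, take $\kappa=\min(\gamma/3,\delta/(4C_0))$ and $h=d=\lfloor n^\kappa\rfloor$. For large $n$, we have $(h+1)(h+2)/2\le r$ and
$$\varepsilon_0\ge e^{-C_0}n^{-2C_0\kappa}\ge n^{-\delta}.$$
By Theorem 2.1, a successful procedure of size $n^A$ would give a circuit of size $d^{O(1)}$ with advantage $d^{-O(1)}$. This is excluded for large $n$.

Under Assumption 2.2, with $r=\lfloor\log^2n\rfloor$, take $d=d_A$ and $h=h(r)$. Then $\lceil d/h\rceil$ is bounded by a constant $D_A$. With $\kappa=\delta/(2C_0D_A)$, for large $n$,
$$\varepsilon_0\ge(ed)^{-C_0D_A}n^{-\delta/2}\ge n^{-\delta}.$$
Theorem 2.1 again excludes success. ∎

## A Technical lemmas

**Lemma A.1.** *Let $B\ge2$ and $D\ge1$ be integers. The cubes*
$$(B^{w-D}m)_{w=0}^{D-1}+\Big[-\frac1{2B},\frac1{2B}\Big)^D,\qquad m=0,\dots,B^D-1,$$
*partition $\mathbb T^D$. Each contains exactly one point of the grid $(B^{-1}\mathbb Z/\mathbb Z)^D$.*

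**Proof.** Fix $y\in\mathbb T^D$. The condition on its coordinate $w$ depends only on $m\bmod B^{D-w}$. Given $m\bmod B^{D-w-1}$, the $B$ choices of the next digit move $B^{w-D}m$ through a full coset of $B^{-1}\mathbb Z/\mathbb Z$. Exactly one of them meets the condition. Taking $w=D-1,\dots,0$ determines $m$ uniquely. The last claim holds because each side is a half-open interval of length $1/B$. ∎

**Lemma A.2.** *Consider either testing problem of Section 2.2. Let $\xi_1,\dots,\xi_n$ be i.i.d. row labels and, independently, let $s_1,\dots,s_n$ be i.i.d. secrets. Given these, let the $Z_{pq}$ be independent with laws $k(\cdot\mid\xi_p,s_q)$. Let $Z^\circ$ have i.i.d. entries with law $k_0$. Suppose that circuits of size polynomial in $n$ can do the following, with total error probability $O(2^{-n/2})$:*

1. *Draw a secret, and sample from $k(\cdot\mid\xi,s)$ given $(\xi,s)$.*
2. *Map the samples of the problem to $n$ i.i.d. pairs $(\xi,z)$, where $\xi$ has the law of a row label. The law of $z$ given $\xi$ is $k(\cdot\mid\xi,s)$ if the samples have secret $s$, and $k_0$ if they are null samples.*

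*If a circuit of size $T$ separates $Z$ from $Z^\circ$ with advantage $\Delta$, then a circuit of size $T+\operatorname{poly}(n)$ has advantage at least $\Delta/n-O(2^{-n/2})$ in the testing problem.*

**Proof.** Let $Z^{(q)}$ have its first $q$ columns as in $Z$ and the others as in $Z^\circ$. Choose $q$ uniformly in $\{1,\dots,n\}$. Use item 2 to produce the row labels and column $q$. Use item 1, with fresh secrets, to produce the earlier columns. Fill the later columns with i.i.d. entries of law $k_0$.

The result is distributed as $Z^{(q)}$ if the samples have a secret, and as $Z^{(q-1)}$ otherwise. Run the given circuit on it. The differences of acceptance probabilities telescope, so their average over $q$ is $\Delta/n$. ∎

The error term covers the truncation in Lemma 6.3 and the use of $O(n)$ binary digits for all random draws and real numbers.

**Lemma A.3.** *Let $\mu$ be uniform on the points $\theta_i=\eta_0+i\omega/K$, $0\le i\le K$, where $\omega=\eta_1-\eta_0$. Let $\theta^*\in[0,1]$ and $0\le z\le(\omega/22)^K$. Then $(1-z)\mu+z\delta_{\theta^*}$ has the same first $K$ moments as a probability measure on $\{\theta_0,\dots,\theta_K\}$.*

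**Proof.** Let $L_0,\dots,L_K$ be the Lagrange polynomials of these points. Give $\theta_i$ the weight
$$\frac{1-z}{K+1}+zL_i(\theta^*).$$
Interpolation is exact up to degree $K$. So the weights sum to one and reproduce the first $K$ moments. Moreover,
$$|L_i(\theta^*)|\le\frac{(K/\omega)^K}{i!\,(K-i)!}\le\Big(\frac{2e}\omega\Big)^K.$$
Hence $z|L_i(\theta^*)|\le4^{-K}\le\frac1{2(K+1)}\le\frac{1-z}{K+1}$, and the weights are nonnegative. ∎
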